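\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\KT}{K_4^{\triangle}}
\newcommand{\KY}{K_4^{\mathsf Y}}

\begin{document}
\title{A complete classification of strictly metrizable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang classified the metrizable and the strictly metrizable theta graphs, and Liu, Zhang and Li extended the first classification to general graphs. We extend the second. A graph is strictly metrizable if and only if it has none of six minors: $K_{2,4}$, $K_{3,3}$, the prism, $\Theta_{3,3,3}$, and two seven-vertex subdivisions of $K_4$. We also describe these graphs explicitly and show that ties between shortest paths are almost never needed. On $N\ge11$ vertices, the only $2$-connected graphs that are metrizable but not strictly metrizable are $K_{2,N-2}$ and $K_{1,1,N-2}$, and the bound $11$ is sharp. The main step constructs a metric on five points with prescribed betweenness and prescribed order among certain Gromov products. The new arguments use no computer.
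\end{abstract}

\noindent\textbf{Keywords:} strictly metrizable graph; consistent path system; unique shortest path; forbidden minor.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 05C12, 05C22, 05C75, 05C83.

\section{Introduction}

A \emph{path system} $\cP$ in a connected graph prescribes one simple path $P_{uv}=P_{vu}$ for each pair of vertices. It is \emph{consistent} if subpaths of prescribed paths are prescribed. It is \emph{metric} if some positive edge weighting makes all prescribed paths shortest, and \emph{strictly metric} if they can be made the unique shortest paths. Following Cizma and Linial \cite{CL}, a graph is \emph{(strictly) metrizable} if all its consistent path systems are (strictly) metric. Bodwin \cite{Bo} studied the related question for a single partial system.

Chudnovsky, Cizma and Linial found strong necessary conditions for both properties \cite{CCL1,CCL2} and proved that strict metrizability is minor-closed \cite{CCL2}. They exhibited small obstructions, and the expectation that these yield all the forbidden minors goes back to them. Wang \cite{W} settled the theta graphs $\Theta_{a,b,c}$, which consist of three internally disjoint paths of lengths $a\le b\le c$ with common ends. Such a graph is strictly metrizable exactly when $a\le2$, and the only further metrizable one is $\Theta_{3,3,3}$. Recently Liu, Zhang and Li \cite{LZL} characterized all metrizable graphs, with ties allowed. Wang's paper also announces a companion manuscript on a forbidden-minor characterization in the strict case. We have not seen that manuscript and make no claim of priority over it. Unlike the announced argument, ours does not take the theta classification as an input.

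A path is \emph{flat} if its inner vertices have degree two. A \emph{chain} is a flat path between two \emph{branch vertices}, that is, vertices of degree at least three. It is \emph{long} if it has at least two edges. An edge is \emph{compliant} if its ends are also joined by a flat path with at least two edges. Write $W_r$ for the wheel with $r$ spokes. Call the following graphs \emph{basic}:
\begin{enumerate}[label=(B\arabic*),nosep]
\item cycles, $K_5$ and $W_5$;
\item $\Theta_{2,b,c}$ with $2\le b\le c$;
\item subdivisions of $K_4$ with at most two long chains, or with exactly three that form a path whose middle chain has length two;
\item subdivisions of $W_4$ whose long chains are pairwise disjoint;
\item subdivisions of $K_5-e$ whose long chains are pairwise disjoint, and in which no long chain joins two vertices of degree four.
\end{enumerate}
Let $\KT$ and $\KY$ arise from $K_4$ by subdividing once the three edges of a triangle and the three edges at a vertex, respectively. Put
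\[
 \cF=\{K_{2,4},\ K_{3,3},\ \text{the prism }C_3\square K_2,\ \Theta_{3,3,3},\ \KT,\ \KY\}.
\]

\begin{theorem}\label{thm:main}
For a connected graph $G$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $G$ is strictly metrizable.
\item $G$ has no minor in $\cF$.
\item Every $2$-connected block of $G$ can be reduced to a basic graph by successively deleting compliant edges.
\end{enumerate}
\end{theorem}

The second theorem extends to general graphs Wang's observation that a single theta graph separates the two notions.

\begin{theorem}\label{thm:gap}
A $2$-connected graph on $N\ge11$ vertices is metrizable if and only if it is strictly metrizable or is one of $K_{2,N-2}$ and $K_{1,1,N-2}$. These two graphs are not strictly metrizable. The statement fails for $N=10$.
\end{theorem}

The difficult direction is the construction of weights. It reduces to a family $U_{i,j}$ of subdivisions of $K_5-e$ with two chains of arbitrary length. Liu, Zhang and Li proved that this family, their $V^0$, is metrizable with ties allowed \cite[Theorem~4.4]{LZL}. We borrow from \cite{W} the use of Ferrers relations and potentials along a chain. From \cite{LZL} we borrow the passage to central vertices and the comparison of four routes between two chains. The new ingredient is Lemma~\ref{lem:core}, which realizes the five branch vertices with no unwanted tie. We claim no novelty for the individual obstructions. The non-metrizability arguments used for Theorem~\ref{thm:gap} overlap with \cite{CCL1,LZL}.

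Section~2 treats the obstructions and the graphs that avoid them. Section~3 contains the realization lemmas, Section~4 proves the two theorems, and Section~5 gives two complements.

\section{Preliminaries and reductions}

Graphs are finite, simple and connected, path systems are consistent, and $P_{uu}=u$. Two prescribed paths that meet do so in a common subpath. In particular, a prescribed path through both ends of a prescribed edge uses that edge. An edge that is not prescribed lies on no prescribed path, so it may be deleted and later given a large weight. A system is \emph{neighborly} if every edge is prescribed, and its paths are then induced. A graph is (strictly) metrizable if and only if its blocks are, since all paths between two given vertices cross the same blocks through the same cut vertices.

\begin{proposition}\label{prop:known}
The following are known.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
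\item \cite{CL} Both properties pass to topological minors. Cycles are strictly metrizable, every $K_{2,r}$ is metrizable, and $\Theta_{3,3,4}$ is not metrizable.
\item \cite{CL,CCL1,CCL2} If $e$ is compliant, then $G$ is (strictly) metrizable if and only if $G-e$ is. If $G$ is $2$-connected and not a cycle, then $G-e$ is $2$-connected.
\item \cite{CCL2} Strict metrizability passes to minors, and $\Theta_{3,3,3}$ is not strictly metrizable.
\item \cite[Lemma~2.3]{CCL2} Let $G$ be $2$-connected without compliant edges, and let $S$ be a component of $G-\{u,v\}$ that is not the interior of a flat $u$--$v$ path. Then $G[S\cup\{u,v\}]$ contains a cycle and two disjoint, possibly trivial, paths from $u$ and $v$ that meet the cycle only in their last vertices, which are non-consecutive on it.
\item \cite[Theorem~2.3]{CCL1} A $2$-connected metrizable graph on at least $11$ vertices without compliant edges is $K_{2,r}$ or a subdivision of $K_{2,3}$, $K_4$, $W_4$ or $K_5-e$.
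\item \cite[Lemma~3.4]{CCL1} A $2$-connected graph on at least $9$ vertices is not metrizable if it contains a subdivision of $K_{2,4}$ with an added edge inside the larger part.
\item \cite{Di} A $3$-connected graph with no prism minor is $K_5$, $K_5-e$ or a wheel, or it contains $K_{3,3}$.
\end{enumerate}
\end{proposition}

We need three more graphs. The graph $D$ has an edge $12$, vertices $\alpha,\alpha'$ adjacent to $h$ and $1$, and vertices $\beta,\beta'$ adjacent to $h$ and $2$. The graph $K_4^{\triangle+}$ is the cycle $1\alpha\alpha'2\beta3\gamma$ with a vertex $h$ adjacent to $1,2,3$. The graph $K_4^{\mathsf Y+}$ is the triangle $123$ with the paths $h\alpha\alpha'1$, $h\beta2$ and $h\gamma3$.

\begin{lemma}\label{lem:obstructions}
The graphs $D$, $K_4^{\triangle+}$ and $K_4^{\mathsf Y+}$ are not metrizable. No member of $\cF$ is strictly metrizable.
\end{lemma}

\begin{proof}
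In the table, $P/Q$ denotes a prescribed path $P$ and a rival $Q$ with the same ends. Indices run through $\mathbb Z/3$. The prism has triangles $u_1u_2u_3$, $v_1v_2v_3$ and edges $u_iv_i$, and $K_{3,3}$ has parts $\{u_i\}$ and $\{v_i\}$.
\[
\begin{array}{ll}
\toprule
D&\alpha h\alpha'/\alpha1\alpha',\quad \beta h\beta'/\beta2\beta',\quad \alpha12\beta/\alpha h\beta,\quad \alpha'12\beta'/\alpha'h\beta'\\ \midrule
K_4^{\triangle+}&h1\alpha\alpha'/h2\alpha',\quad h2\beta/h3\beta,\quad h3\gamma/h1\gamma,\\
&\alpha\alpha'2\beta3/\alpha1\gamma3,\quad \beta3\gamma1/\beta2\alpha'\alpha1,\quad \gamma1\alpha\alpha'2/\gamma3\beta2\\ \midrule
K_4^{\mathsf Y+}&\alpha'\alpha h\beta2/\alpha'12,\quad \beta h\gamma3/\beta23,\quad \gamma h\alpha\alpha'1/\gamma31,\\
&\beta21/\beta h\alpha\alpha'1,\quad \gamma32/\gamma h\beta2,\quad \alpha\alpha'13/\alpha h\gamma3\\ \midrule
\text{prism}&u_iu_{i+1}v_{i+1}/u_iv_iv_{i+1},\quad u_{i+1}v_{i+1}v_i/u_{i+1}u_iv_i\\ \midrule
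K_{3,3}&u_iv_{i+2}u_{i+1}/u_iv_{i+1}u_{i+1},\quad v_iu_iv_{i+1}/v_iu_{i+2}v_{i+1}\\
\bottomrule
\end{array}
\]
For each graph, the prescribed paths, their subpaths and the edges give at most one path per pair. Any remaining pair is at distance two, and we join it by a two-edge path. This yields a consistent system.

For the first three graphs, the total weight of the listed prescribed paths exceeds that of their rivals by $2w(12)$, $2w(\alpha\alpha')$ and $2w(\alpha\alpha')$, respectively. So these systems are not metric. Contracting that edge gives consistent systems in $K_{2,4}$, $\KT$ and $\KY$. There, and for the last two graphs, the totals are equal, so the systems are not strictly metric. Proposition~\ref{prop:known}(iii) covers $\Theta_{3,3,3}$.
\end{proof}

Wheels have hub $h$ and rim $1,2,\dots$, and chains of a subdivided wheel are named by their ends. Suppose that two long chains of a subdivided $W_4$ meet. Up to symmetry there are four possibilities:
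\begin{equation}\label{eq:wheel}
\begin{array}{lll}
\text{long chains}&\text{delete}&\text{the result is a subdivision of}\\ \hline
h1,\ h2&34&D\\
h1,\ h3&h2&\KT,\ \text{with long chains }h1,\ h3,\ 123\\
12,\ 23&h4&\KT,\ \text{with long chains }12,\ 23,\ 341\\
h1,\ 12&h4&\KY,\ \text{with long chains }h1,\ 12,\ 143.
\end{array}
\end{equation}

\begin{lemma}\label{lem:structure}
A $2$-connected graph $G$ with no compliant edge and no minor in $\cF$ is basic.
\end{lemma}

\begin{proof}
Fix vertices $u,v$. Each component of $G-\{u,v\}$ supplies a $u$--$v$ path of length at least two. By Proposition~\ref{prop:known}(iv), a component that is not the interior of a flat path supplies two, internally disjoint, after contraction. As $K_{2,4}$ is excluded, at most three are supplied in all.

If two chains have the same ends, both are long and there is a third component. Then $G$ is a theta graph, and it is of type (B2) because $\Theta_{3,3,3}$ is excluded. Otherwise $G$ subdivides a simple graph $G_0$ of minimum degree at least three. A $2$-cut of $G_0$ would supply four paths, so $G_0$ is $3$-connected. By Proposition~\ref{prop:known}(vii), it is $K_5$, $K_5-e$ or a wheel.

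A wheel with at least six spokes contains a subdivision of $\KT$. So does $W_5$ with a subdivided rim edge, while $W_5$ with a subdivided spoke contains $\KY$. If $G_0$ is $K_5$ or $K_5-e$, a long chain between vertices of degree four gives a subdivision of $K_{2,4}$. If $G_0=W_4$, the long chains are disjoint by \eqref{eq:wheel}, since $D$ contracts to $K_{2,4}$. The same follows for $K_5-e$ on deleting an edge between vertices of degree four.

Finally let $G_0=K_4$. The long chains contain no triangle and no three-edge star, so they lie on a $4$-cycle of $G_0$. They do not fill it, since contracting the diagonals would give a $K_{2,4}$ minor. If they form a three-edge path whose middle chain has length at least three, deleting the edge opposite that chain leaves a subdivision of $\Theta_{3,3,3}$. Hence $G$ is of type (B3).
\end{proof}

Let $U_{i,j}$ have the \emph{core} $K=\{s,t,c,p,q\}$, the edges
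\[
 st,\ sc,\ tc,\qquad pt,\ pc,\ qs,\ qc,
\]
an $s$--$p$ chain $F$ of length $i\ge1$, and a $t$--$q$ chain $F'$ of length $j\ge1$; see Figure~\ref{fig:U}. The \emph{mirror image} of a statement is obtained by exchanging $(s,p,F)$ with $(t,q,F')$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=left:$p$] (p) at (-3,0){};
\node[v,label=right:$q$] (q) at (3,0){};
\node[v,label=above:$s$] (s) at (0,1.3){};
\node[v,label=below:$t$] (t) at (0,-1.3){};
\node[v,label=above right:$c$] (c) at (1,0){};
\draw (s)--(t)--(c)--(s) (t)--(p)--(c)--(q)--(s);
\draw[very thick,dashed] (s)--node[above left]{$F$}(p) (t)--node[below right]{$F'$}(q);
\end{tikzpicture}
\caption{The graph $U_{i,j}$.}\label{fig:U}
\end{figure}

Apart from $K_4$ and the graphs (B1), the basic graphs arise from $U_{i,j}$ as follows.
\begin{equation}\label{eq:embed}
\begin{array}{ll}
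\text{(B5)}&\text{delete nothing}\\
\text{(B4)}&\text{delete }st\text{ or }sc\\
\text{(B3), three long chains}&\text{delete }sc,\ tc\\
\text{(B3), one long chain or two that meet}&\text{delete }st,\ sc\\
\text{(B3), two disjoint long chains}&\text{delete }sc,\ tc\text{ and suppress }c\\
\text{(B2)}&\text{delete }st,\ sc,\ tc.
\end{array}
\end{equation}

A subcubic graph is a minor exactly when it is a topological minor. A $K_{2,4}$ minor yields a subdivision of $K_{2,4}$ or of one of its three \emph{splittings}, in which one or both vertices of degree four are replaced by two adjacent vertices of degree three. One splitting is $D$. The other two have four branch vertices. Each has four long chains.

\begin{lemma}\label{lem:free}
No basic graph has a minor in $\cF$.
\end{lemma}

\begin{proof}
This is clear for cycles and $K_5$. For $W_5$ one only has to exclude $K_{2,4}$, $K_{3,3}$ and the prism as subgraphs, which is immediate. It remains to consider a subdivision $H\subseteq U_{i,j}$ of a member of $\cF$ or of a splitting. Its branch vertices lie in $K$, which excludes $K_{3,3}$ and the prism. Every long chain of $H$ either has an inner vertex in $K$ or equals $F$ or $F'$.

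For $\KT$ and $\KY$, two of the three long chains would have to be $F$ and $F'$, but any two of them meet. A splitting with four branch vertices would have at most three long chains. For $D$, both $F$ and $F'$ would be chains, which requires four branch vertices. For $K_{2,4}$, the branch vertices would be two of $s,t,c$, and $H$ would contain the edge between them.

For $\Theta_{3,3,3}$, suppose that one arm is $F$. Then each other arm contains two of $t,q,c$, which is impossible. Likewise no arm is $F'$. So each arm has exactly one inner vertex in $K$, and an arm containing neither $F$ nor $F'$ has length two.
\end{proof}

\section{Flat paths and five-point metrics}

The first two lemmas are versions of the Ferrers lemmas of \cite{W} and of the chain-restoration lemma of \cite{LZL}.

\begin{lemma}\label{lem:merge}
Let $A,B$ be finite linearly ordered sets. Let $\Gamma\subseteq A\times B$ be closed under decreasing the first coordinate and increasing the second. Then the two orders extend to a linear order of $A\sqcup B$ in which $a\in A$ precedes $b\in B$ exactly when $(a,b)\in\Gamma$.
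\end{lemma}

\begin{proof}
The sets $\{a:(a,b)\in\Gamma\}$ are initial segments that grow with $b$. Insert the elements $b$, in order, just after their segments.
\end{proof}

An inner vertex $f$ of a flat $s$--$p$ path $F$ is \emph{central} if $P_{fs}$ and $P_{fp}$ both lie in $F$. For $v$ outside the interior of $F$, the \emph{exit} of $f$ towards $v$ is the first end of $F$ on $P_{fv}$.

\begin{lemma}\label{lem:outer}
Let $F$ be a flat $s$--$p$ path whose ends are not joined by an edge outside $F$. Let $\cP^\circ$ be obtained from $\cP$ by suppressing the non-central inner vertices of $F$. If $\cP^\circ$ is strictly metric, then so is $\cP$.
\end{lemma}

\begin{proof}
We may assume $P_{sp}\ne F$, since otherwise every inner vertex is central. Order $F$ from $s$ to $p$, and put
\[
 F^-=\{f\in F:s\in P_{fp}\},\qquad F^+=\{f\in F:p\in P_{fs}\}.
\]
By consistency these are disjoint initial and final segments, and the central vertices lie between them. Inner vertices in $F^-$ always exit at $s$, and those in $F^+$ at $p$. Two vertices $f<g$ of $F$ are joined either along $F$ or by the \emph{detour} through $P_{sp}$. A detour requires $(f,g)\in F^-\times F^+$. Apply Lemma~\ref{lem:merge} to the detour pairs. In the resulting order $s$ is first and $p$ is last. So there is $\tau:F^-\cup F^+\to[0,1]$, increasing in this order, with $\tau(s)=0$ and $\tau(p)=1$.

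Take a strict realization of $\cP^\circ$, with distance $d$. Let $L=d(s,p)$, and let $M>L$ be the weight of $F$. Give a point of $F$ the coordinate $\xi\in[-M,M]$ equal to its weight to $s$ along $F$ minus its weight to $p$. Central vertices have $|\xi|<L$. Reinsert the other vertices as subdivision points, at
\[
 \xi_f=-M+(M-L)\tau(f)<-L\quad(f\in F^-),\qquad
 \xi_g=L+(M-L)\tau(g)>L\quad(g\in F^+).
\]
No comparison between old vertices changes. From $f$ to a vertex $v$ outside the interior of $F$, the cost through $s$ minus the cost through $p$ is $\xi_f+d(s,v)-d(p,v)$. This is negative on $F^-$ and positive on $F^+$, as required. For $f<g$ on $F$, the direct cost minus the detour cost is $\xi_g-\xi_f-M-L$. On $F^-\times F^+$ this equals $(M-L)(\tau(g)-\tau(f))$, which has the required sign. For all other pairs it is negative.
\end{proof}

For the rest of this section, $\cP$ is a system in $U_{i,j}$ in which $pt,pc,qs,qc$ are prescribed. Call a metric $d$ on $K$ \emph{faithful} if, for distinct $u,v,w\in K$, the \emph{defect} $d(u,v)+d(v,w)-d(u,w)$ vanishes exactly when $v\in P_{uw}$; compare \cite{CLnumber}. We use the doubled Gromov products $(u|v)=d(c,u)+d(c,v)-d(u,v)$ and write
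\[
 x=(s|p),\quad y=(t|q),\quad k=(s|t),\quad m=(s|q),\quad n=(t|p),\quad e=(p|q),\quad z=m+n-k.
\]
The mirror exchanges $x$ with $y$ and $m$ with $n$. Note that $m<z$ means $k<n$.

\begin{definition}\label{def:list}
A list of strict inequalities between the symbols $e,m,n,z$ is \emph{admissible} if it contains $z<e$ or $e<z$, never contains an inequality together with its reverse, and obeys the following rules and their mirror images.
\begin{enumerate}[label=(R\arabic*),nosep]
\item If $z<e$ is listed, then $P_{st}\cap P_{pq}=\varnothing$, and all other entries are among $e<m$, $z<m$, $e<n$, $z<n$.
\item If $m<z$ is listed, then $P_{sc}$ avoids $\{p,t\}$. If $z<m$ is listed, then $P_{st}$ avoids $\{p,c\}$.
\item If $m<e$ is listed, then $P_{sc}\cap P_{pq}=\varnothing$ and $m<n$ is listed.
\item If $m<n$ is listed, then so is $m<z$.
\end{enumerate}
\end{definition}

\begin{lemma}[five-point lemma]\label{lem:core}
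Every admissible list is satisfied by some faithful metric.
\end{lemma}

\begin{proof}
Write $r_v=d(c,v)$. Then $d(u,v)=r_u+r_v-(u|v)$, and the defect with middle vertex $v$ is
\[
 2r_v-(u|v)-(v|w)+(u|w).
\]
Replace $r_s,r_t$ by the variables $a=x+m-2r_s$ and $b=y+n-2r_t$. The quantity $r_p+r_q-d(p,v)-d(v,q)$ equals $0,a,b$ for $v=c,s,t$, respectively. We shall choose $x,y,k,m,n,a,b$ satisfying the following conditions and their mirror images, and put $e=\max(0,a,b)$.
\begin{enumerate}[label=(\alph*),nosep]
\item $m,n>0$ and $x,y,k\ge0$. The numbers $x,y,k$ vanish exactly when $c$ lies on $P_{sp},P_{tq},P_{st}$, respectively.
\item Associate $x,n,k$ with $P_{tc},P_{sc},P_{st}$, respectively. If $p$ lies on one of these paths, then it lies on exactly those whose number is smallest.
\item $a<\min(m,x,z)$. Also $a\le x-k+m$, with equality exactly when $s\in P_{tc}$, and $a\le x-k+y$, with equality exactly when $s\in P_{tq}$.
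\item Associate $0,a,b$ with $c,s,t$. The maximum is attained exactly at the vertices on $P_{pq}$.
\end{enumerate}

These conditions suffice. Consider first the triples that do not contain both $p$ and $q$. Conditions (a) and (c) say that the defects at $c$ and $s$ are nonnegative and vanish where they should. The three defects at $p$ are $2r_p-x-n$ plus $x$, $n$ and $k$, so (b) lets us choose $r_p$ correctly. The same holds for $t$ and $q$. Each distance is half the sum of two defects that cannot both vanish, so it is positive. Condition (d) handles $p,q$ as the ends of a triple. Finally, for $v\in\{s,t,c\}$ choose $u\in\{s,t,c\}$ on $P_{pq}$. Then
\[
 d(p,q)+d(q,v)=d(p,u)+d(u,q)+d(q,v)\ge d(p,u)+d(u,v)\ge d(p,v).
\]
Equality holds exactly when $q\in P_{uv}$ and $u\in P_{pv}$, that is, when $q\in P_{pv}$. The mirror case is the same.

\medskip\noindent\emph{Step 1: the numbers $k,m,n$.}
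Consider the statements
\[
 \text{(A)}\ \ P_{st}\text{ meets }\{p,c\},\qquad \text{(B)}\ \ P_{sc}\text{ meets }\{p,t\}.
\]
If $c\in P_{st}$, then (B) fails, because $P_{sc}\subset P_{st}$ and $pt$ is prescribed. Similarly, if $t\in P_{sc}$, then (A) fails. Thus both hold exactly when $p\in P_{st}\cap P_{sc}$. We require $k=n$ if both hold, $k<n$ if only (A) holds, and $n<k$ if only (B) holds. If neither holds, either strict order is allowed. By (R2), we can agree with the listed comparison of $m$ and $z$. Compare $k$ with $m$ by the mirror rule. Take $k=0$ if $c\in P_{st}$, and $k=1$ otherwise.

If $z<e$ is listed, then (R1) gives $P_{st}=st$ and $P_{pq}=pcq$, and we take $m+n<k$. Otherwise we take $m+n>k$, so that $z>0$. If $m<n$ is listed, then $k<n$ by (R4). So $m<n$ either holds automatically or can be arranged, and likewise for $n<m$. Put
\[
 \mu=\min(m,k),\qquad \nu=\min(n,k),\qquad \omega=\mu+\nu-k=\min(m,n,k,z).
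\]

\medskip\noindent\emph{Step 2: the ranges of $x$ and $y$.}
Let $(*)$ be the statement that $p\in P_{st}$ or (B) holds. Put $X=\{0\}$ if $c\in P_{sp}$, and otherwise define $X$ by
\[
\begin{array}{l|cc}
&(*)\text{ holds}&(*)\text{ fails}\\ \hline
P_{sp}\text{ meets }P_{tc}&\{\nu\}&(0,\nu)\\
P_{sp}\text{ avoids }P_{tc}&(\nu,\infty)&(0,\infty).
\end{array}
\]
Let $Y$ be the mirror image of $X$. Suppose that $v\in P_{sp}\cap P_{tc}$. Considering $P_{vt}$, $P_{vc}$ and $P_{sv}$, we obtain
\begin{equation}\label{eq:meet}
 p\in P_{st}\cup P_{sc}\Rightarrow p\in P_{tc},\qquad
 t\in P_{sc}\Rightarrow t\in P_{sp},\qquad
 c\in P_{st}\Rightarrow c\in P_{sp}.
\end{equation}
In particular $\nu>0$ in the first row of the table. So $X$ is nonempty, and its elements satisfy (a).

Every $x\in X$ also satisfies (b). Step~1 orders $n$ and $k$ correctly, and there are three cases for $x$. If $p$ lies on $P_{tc}$ only, then $P_{tc}$ is contained in neither of the other two paths. So $(*)$ fails, $k>0$, and $x<\nu$. If $p$ lies on $P_{tc}$ and on another of the paths, then $x=\nu$. (When $c\in P_{sp}$, that other path is $P_{st}$, and $k=0$.) If $p$ lies on $P_{st}$ or $P_{sc}$ but not on $P_{tc}$, then $x>\nu$ by \eqref{eq:meet}.

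The path $P_{sp}$ cannot contain both $t$ and $c$, since each would immediately precede $p$. Also, $P_{tc}$ cannot contain both $s$ and $p$, since $p\in P_{tc}$ forces $P_{tc}=tpc$. With \eqref{eq:meet} and Step~1, this gives the following facts and their mirror images.
\begin{enumerate}[label=(X\arabic*),nosep]
\item If $t\in P_{sc}$, then $n<k$. Moreover $X=\{n\}$ if $t\in P_{sp}$, and $X=(n,\infty)$ otherwise.
\item If $t\in P_{sp}\setminus P_{sc}$, then $X=(0,\nu)$.
\item If $s\in P_{tc}$, then $\nu>0$, and $X$ is $\{0\}$ or $(0,\nu)$.
\end{enumerate}
Call $s$ \emph{pinned} if $s\in P_{tc}\cup P_{tq}$, and put
\[
 \bar a=x-k+\min(m,y).
\]
If $s$ is not pinned, (c) says that $a<\min(m,x,z,\bar a)$. If $s$ is pinned, the mirror images of (X1) and (X2) give $\bar a<x$ and the correct comparison of $y$ with $m$. Condition (c) then reduces to $a=\bar a<\min(m,z)$. The mirror statements apply to $t$ and $\bar b=y-k+\min(n,x)$.

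\medskip\noindent\emph{Step 3: the choice of $x\in X$, $y\in Y$, $a$ and $b$.}
The path $P_{pq}$ is $pcq$, $ptsq$, $pFsq$ or $ptF'q$. The last two are mirror images. In the first two cases, (R3) shows that neither $m<e$ nor $n<e$ is listed.

\smallskip\emph{Case 1: $P_{pq}=pcq$.} Take $x,y$ close to the infima of $X,Y$. We claim that if $s$ is pinned, then $\bar a<\min(0,z)$. It suffices to show
\[
 \inf X+\min(m,\inf Y)<\min(k,m+n).
\]
If $s\in P_{tc}$, the left side is $m$, and $m<k$. Otherwise $s\in P_{tq}$, so $\inf Y=0$ and $k>0$. Moreover $p\notin P_{st}$, since otherwise $s\in P_{pq}$. Thus (A) fails, and either $\inf X=0$, or (B) holds and $\inf X\le n<k$. This proves the claim, and its mirror image holds too. For an unpinned vertex, take its variable $a$ or $b$ very negative. Then $a,b<0$ and $e=0$, and the list is satisfied by Step~1.

\smallskip\emph{Case 2: $P_{pq}=ptsq$.} Both vertices are pinned, and $\bar a=\bar b=x+y-k$. By (X1) and (X2), $X$ is either $(0,\nu)$, or $\{n\}$ with $n<k$, and similarly for $Y$. They are not both singletons, since $t\in P_{sc}$ excludes $s\in P_{tc}$. Hence $x+y-k$ ranges over an interval with negative lower end and upper end $\omega>0$. Choose $a=b=e\in(0,\omega)$. Then $e<\min(m,n,z)$, as required.

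\smallskip\emph{Case 3: $P_{pq}=pFsq$.} Here $z>0$, the path $P_{sp}=F$ avoids $t$ and $c$, and $m<e$ is not listed. We arrange that $b<0<a=e$. If $t$ is not pinned, we take $b$ very negative.

Suppose first that $P_{sp}$ avoids $P_{tc}$, so that $X\supseteq(\nu,\infty)$. Choose $a\in(0,\min(m,z))$, larger than $n$ if $n<e$ is listed, and smaller than $n$ otherwise. This is possible by (R3), (R4) and Step~1. If $t$ is pinned, then $t\in P_{sc}$, so $\inf Y=0$, and $\bar b=y-k+n<0$ for small $y$. If $s$ is pinned, then $s\in P_{tq}\setminus P_{tc}$ and again $\inf Y=0$. In that case take $y$ small and $x=a+k-y>\nu$, so that $\bar a=a$. If $s$ is not pinned, take $x$ large.

Suppose next that $v\in P_{sp}\cap P_{tc}$. Then $\sup X=\nu>0$, so $\omega>0$. The vertex $t$ is not pinned, by \eqref{eq:meet}, and $n<e$ is not listed, by (R3). Also $c\notin P_{tq}$, since otherwise $c\in P_{vq}\subseteq P_{pq}$. Hence $\sup Y\ge\mu$. Taking $x$ and $y$ sufficiently high in their ranges makes $\bar a>0$. If $s$ is not pinned, take $a>0$ small. If $s$ is pinned, then either $x<\nu$ and $\min(m,y)=\mu$, or $x\le\nu$ and $y<\mu$. So $a=\bar a<\omega$. In both cases $0<e<\min(m,n,z)$.
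\end{proof}

\section{Positive cases and proof of the classification}

\begin{proposition}\label{prop:U}
Every system in $U_{i,j}$ in which $pt,pc,qs,qc$ are prescribed is strictly metric.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:outer}, we may assume that all inner vertices of $F$ and $F'$ are central. Order $F$ from $p$ to $s$ and $F'$ from $q$ to $t$. For $v\in K$, let $\Sigma(v)$ be the set of inner vertices of $F$ whose exit towards $v$ is $s$. It is a final segment of the inner vertices. Let $\Sigma'(v)$ be its mirror image. If $f\in\Sigma(v)\setminus\Sigma(v')$, then $P_{fv}$ and $P_{fv'}$ leave $f$ by different edges. Therefore
\begin{equation}\label{eq:disjoint}
 \Sigma(v)\not\subseteq\Sigma(v')\quad\Longrightarrow\quad P_{sv}\cap P_{pv'}=\varnothing.
\end{equation}

\noindent\emph{Routes between the chains.}
For inner vertices $f\in F$ and $f'\in F'$, say that $P_{ff'}$ has \emph{route} $(u,v)$ if its first and last core vertices are $u\in\{s,p\}$ and $v\in\{t,q\}$. Then $u$ is the exit of $f$ towards $v$, and $v$ is the exit of $f'$ towards $u$. Put
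\[
 W=\Sigma(q)\setminus\Sigma(t),\quad R=\Sigma(t)\setminus\Sigma(q),\quad
 W'=\Sigma'(p)\setminus\Sigma'(s),\quad R'=\Sigma'(s)\setminus\Sigma'(p).
\]
A pair in $W\times R'$ or $R\times W'$ would have no possible route. Since final segments are nested, one of $W\cup W'$ and $R\cup R'$ is therefore empty.

On $W\times W'$ the route is $(p,t)$ or $(s,q)$. By consistency and Lemma~\ref{lem:merge}, the two orders merge into an order $\prec$ with $f\prec f'$ exactly for route $(p,t)$. On $R\times R'$ the route is $(p,q)$ or $(s,t)$. After reversing $R'$, these orders merge with $f\prec f'$ exactly for route $(p,q)$.

\medskip\noindent\emph{The list.}
For a metric $d$ on $K$ put $C=d(p,c)+d(c,q)$ and
\[
 \theta(v)=d(s,v)-d(p,v)+C-d(s,q).
\]
Then $\theta(q)=e$, $\theta(c)=m$ and $\theta(t)=z$. Form a list by the following rules and their mirror images.
\begin{itemize}[nosep]
\item For $v,v'\in\{q,c,t\}$ with $\Sigma(v)\not\subseteq\Sigma(v')$, list $\theta(v)<\theta(v')$.
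\item List $e<z$ if $R=R'=\varnothing$.
\item List $m<n$ if $m<e$ is listed, or if $f\prec f'$ for some $f\in W\cap\Sigma(c)$ and $f'\in W'\setminus\Sigma'(c)$.
\end{itemize}

This list is admissible. The disjointness requirements follow from \eqref{eq:disjoint}. If $z<e$ is listed, then $W=W'=\varnothing$ and $P_{pq}=pcq$. So $\Sigma(c)\subseteq\Sigma(q)\subseteq\Sigma(t)$, and similarly on $F'$, which gives (R1). Either reason for listing $m<n$ gives $\Sigma(c)\not\subseteq\Sigma(t)$, which is (R4).

It remains to exclude listing both $m<n$ and $n<m$. The entries $m<e$ and $n<e$ cannot both occur, as $P_{pq}$ would then avoid $s,t,c$. The second reason for $m<n$ also lists $e<n$, so it excludes $n<e$. Finally, suppose that this second reason holds for $f\prec f'$, and its mirror image holds for $g'\prec g$. Since $\Sigma(c)$ and $\Sigma'(c)$ are final segments, we get $f\prec f'\prec g'\prec g\prec f$, a contradiction.

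\medskip\noindent\emph{The weights.}
Let $d$ be given by Lemma~\ref{lem:core}. Give each of the nine chains of $U_{i,j}$ total weight equal to the $d$-distance of its ends if it is prescribed, and a larger weight otherwise. By faithfulness, the prescribed paths between core vertices are the unique shortest ones, and their weights are given by $d$.

Describe the position of an inner vertex $f$ of $F$ by
\[
 \ell(f)=w(F[f,p])-w(F[f,s])+C-d(s,q),
\]
and use the mirror formula on $F'$. From $f$ to $v\in K$, the cost through $p$ minus the cost through $s$ is $\ell(f)-\theta(v)$. We therefore require $\ell(f)$ to lie in the open interval $I(f)$ defined by
\[
 \ell(f)>\theta(v)\ \text{ if }f\in\Sigma(v),\qquad
 \ell(f)<\theta(v)\ \text{ if }f\notin\Sigma(v)\qquad(v\in K).
\]
This interval is nonempty. Indeed, let $f\in\Sigma(v)\setminus\Sigma(v')$. If $v=s$ or $v'=p$, then $\theta(v)<\theta(v')$ follows from \eqref{eq:disjoint} and faithfulness. Otherwise that inequality is listed.

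Along $F$, consecutive intervals $I(f)$ coincide or move to the right. Any increasing choice $\ell(f)\in I(f)$ gives positive edge weights, since $\theta(s)<\ell(f)<\theta(p)$ means $|w(F[f,p])-w(F[f,s])|<d(s,p)$. It makes all prescribed paths from $f$ to $K$, and between inner vertices of $F$, uniquely shortest. The same holds on $F'$.

Now take inner vertices $f\in F$ and $f'\in F'$. The amounts by which the routes $(p,q)$, $(s,q)$, $(p,t)$, $(s,t)$ undercut $w(F[f,p])+C+w(F'[q,f'])$ are, respectively,
\[
 e,\qquad \ell(f),\qquad \ell(f'),\qquad \ell(f)+\ell(f')-z.
\]
Suppose that $f$ has the same exit $u$ towards $t$ and $q$. Switching any route to $u$, and then to the exit of $f'$ towards $u$, yields the prescribed route, and each actual switch lowers the cost. So the prescribed route is uniquely shortest. The same holds with $f,f'$ exchanged. On $W\times W'$ and $R\times R'$, the two impossible routes are beaten by such a switch, and it remains to respect $\prec$.

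On $W\cup W'$ we need $\ell$ to increase along $\prec$. Increasing points can be chosen from a sequence of nonempty open intervals provided $\inf I(f)<\sup I(g)$ whenever $f\prec g$. This is clear within one chain, so by symmetry let $f\in W$ and $g\in W'$. Both intervals lie in $(e,z)$. By the triangle inequality, the thresholds given by the ends of the chains lie outside $(e,z)$. The condition is therefore clear unless $f\in\Sigma(c)$, $\inf I(f)=m$, $g\notin\Sigma'(c)$ and $\sup I(g)=n$. In that case $m<n$ is listed.

If $R\cup R'\ne\varnothing$, then $z<e=0<\min(m,n)$, and all intervals on $R\cup R'$ equal $(z,e)$. Choose the numbers $\ell(f)$ for $f\in R$ and $z+e-\ell(f')$ for $f'\in R'$ to increase along $\prec$. In either case the remaining vertices have intervals outside the one between $e$ and $z$, and they can be placed independently.
\end{proof}

\begin{lemma}\label{lem:W5}
Every neighborly system in $W_5$ is strictly metric.
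\end{lemma}

\begin{proof}
Give each spoke weight $9/2$. A prescribed path through the hub has at most two edges. So it suffices to make the prescribed rim paths lighter than $9$ and all other rim paths heavier than $9$.

Suppose that no prescribed rim path has three edges. As the rim is odd, we can choose weights near $9/2$ so that each sum of two consecutive weights is $9-\varepsilon$ or $9+\varepsilon$, as required.

Otherwise let $1234$ be prescribed, so that $451$ is not. Give $12,23,34$ weight $2$. Give $51$ weight $8$, $6$ or $4$ according as the longest prescribed initial part of $5123$ has one, two or three edges. Weight $54$ in the same way, using $5432$. These two weights are not both $4$, because $5123$ and $543$ have the same ends. Thus $451$ weighs at least $10$, and every rim path is on the correct side of $9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:obstructions} and Proposition~\ref{prop:known}(iii) give (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), delete compliant edges from a block until it is a cycle or has none, and apply Lemma~\ref{lem:structure}.

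We prove (ii)$\Rightarrow$(i) by induction on the number of edges. By the reductions of Section~2, we may assume that $G$ is basic and that the given system $\cP$ is neighborly. Cycles are covered by Proposition~\ref{prop:known}(i), the graphs $K_4$ and $K_5$ by unit weights, and $W_5$ by Lemma~\ref{lem:W5}. By \eqref{eq:embed}, Proposition~\ref{prop:U} covers everything else except a subdivision of $K_4$ with two disjoint long chains.

In that case, subdivide the edge $pq$ by $c$, both in $G$ and in the prescribed paths. Let $P_{cv}$ be $cq$ followed by $P_{qv}$ if $q\in P_{pv}$, and $cp$ followed by $P_{pv}$ otherwise. This is a neighborly consistent system in $U_{i,j}-\{sc,tc\}$. Realize it strictly by Proposition~\ref{prop:U}, and put $w(pq)=w(pc)+w(cq)$.

Finally, basic graphs are strictly metrizable by Lemma~\ref{lem:free} and the implication just proved. Proposition~\ref{prop:known}(ii) then gives (iii)$\Rightarrow$(i).
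\end{proof}

The next graph shows that Theorem~\ref{thm:gap} is sharp. Graphs of its order are also covered by the classification in \cite{LZL}, but we give a direct proof.

\begin{proposition}\label{prop:Z}
Let $Z$ consist of two copies of $K_{2,3}$, with parts $\{u_i,v_i\}$ and $\{x_i,y_i,z_i\}$ for $i=1,2$, joined by the edges $x_1x_2$ and $y_1y_2$. Then $Z$ is metrizable but not strictly metrizable.
\end{proposition}

\begin{proof}
Contracting the joining edges exhibits a $K_{2,4}$ minor. Now let $\cP$ be a system in $Z$. Deleting a joining edge leaves a strictly metrizable graph. So does deleting $u_1x_1$, since $v_1y_1$ then becomes compliant and its removal leaves a graph of type (B3). If an edge at $z_i$ is not prescribed, then $z_i$ is effectively a leaf and can be discarded. By symmetry we may assume that $\cP$ is neighborly, possibly with $z_1$ or $z_2$ absent.

Call the two copies the \emph{sides} $A$ and $B$. Prescribed paths are induced. Hence one with both ends in a side stays there and has at most two edges, except that one $P_{x_iy_i}$ may run through the other side. We then call side $i$ \emph{bypassed}. For $a\in A$, let $S(a)$ be the set of $b\in B$ such that $P_{ab}$ uses $x_1x_2$. We seek positions $\pi$ on the real line with these properties.
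\begin{enumerate}[label=(\arabic*),nosep]
\item $\pi(a)\le\pi(b)$ for $b\in S(a)$, and $\pi(a)\ge\pi(b)$ for $b\in B\setminus S(a)$.
\item $\pi(x_1)<\pi(y_1)$ and $\pi(y_2)<\pi(x_2)$. The vertices $u_i,v_i$ lie strictly between $x_i$ and $y_i$, symmetrically about their midpoint.
\item If $P_{z_ix_i}=z_igx_i$ and $P_{z_iy_i}=z_ig'y_i$, then $x_i,g,z_i,g',y_i$ occur in this order, with ties allowed.
\item The interval spanned by a bypassed side contains the other side in its interior.
\end{enumerate}

Given $\pi$, write $|gh|=|\pi(g)-\pi(h)|$, and name the vertices so that $|x_iu_i|\le|x_iv_i|$. Put $w(z_iu_i)=|z_ix_i|$, $w(z_iv_i)=|z_iy_i|$, and $w(gh)=|gh|$ on the other edges of side $i$. Within the side, all two-edge $u_i$--$v_i$ and $x_i$--$y_i$ paths weigh $|x_iy_i|$. The prescribed paths from $z_i$ are shortest by (3). Also $d(g,x_i)-d(g,y_i)=|gx_i|-|gy_i|$ for every $g$ in the side. Weight the joining edges so that
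\[
 w(x_1x_2)-w(y_1y_2)=\pi(x_1)+\pi(y_1)-\pi(x_2)-\pi(y_2).
\]
If no side is bypassed, take both weights large. Otherwise let their sum be $\bigl||x_1y_1|-|x_2y_2|\bigr|$, which makes the bypass a shortest path. Both weights are then positive by (4). From $a\in A$ to $b\in B$, the cost through $x_1x_2$ minus the cost through $y_1y_2$ is $2(\pi(a)-\pi(b))$. So $w$ realizes $\cP$ by (1).

It remains to find $\pi$. Suppose that every $u_i$ and $v_i$ reaches $x_{3-i}$ through $x_1x_2$ and $y_{3-i}$ through $y_1y_2$. Then so does $z_i$. Put all $u_i,v_i,z_i$ at $0$, and put the ends $x_i,y_i$ at $\pm1$, or at $\pm2$ for a bypassed side, as in (2).

Otherwise we may assume that $y_2\in S(u_1)$. Then $S(x_1)=S(u_1)=B$, and $B$ is not bypassed. Consistency gives $S(y_1)\subseteq S(a)$ for all $a$, and $S(g')\subseteq S(z_1)\subseteq S(g)$ in the notation of (3). So the sets $S(a)$ are nested. We can therefore satisfy (1) strictly, with $\pi(a)$ a decreasing function of $S(a)$ and $\pi(b)$ an increasing function of $\{a:b\in S(a)\}$. The same inclusions and their analogues on $B$ give (3). Move the four ends slightly outwards. An increasing reparametrization of the line now achieves (2) on $B$. Since $u_1$ lies to the left of $B$, we may then reset $\pi(x_1)=\pi(u_1)+\pi(v_1)-\pi(y_1)$ to achieve (2) on $A$. If $A$ is bypassed, then $S(y_1)=\varnothing$, which gives (4).
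\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The graphs $K_{2,N-2}$ and $K_{1,1,N-2}$ are metrizable by Proposition~\ref{prop:known}(i) and (ii), and they contain $K_{2,4}$. Proposition~\ref{prop:Z} gives the failure for $N=10$.

Conversely, let $G$ be metrizable. Delete compliant edges until the remaining graph $H$ is a cycle or has none. If $H=K_{2,N-2}$, the only edge that can have been deleted joins its two branch vertices. By Theorem~\ref{thm:main} and Proposition~\ref{prop:known}(v), it remains to show that $H$ is basic when it subdivides $K_{2,3}$, $K_4$, $W_4$ or $K_5-e$. Lemma~\ref{lem:obstructions} and Proposition~\ref{prop:known}(i) give the following fact:
\begin{quote}
$(\dagger)$\quad $H$ contains no subdivision of $D$, and no proper subdivision of $\Theta_{3,3,3}$. In any subdivision of $\KT$ or $\KY$ in $H$, the three distinguished long chains have length exactly two.
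\end{quote}
This settles the case of $K_{2,3}$.

Suppose that $H$ subdivides $K_4$ and is not basic. If its long chains include a triangle or a three-edge star, then every long chain lies in such a configuration, so $N\le10$ by $(\dagger)$. If they form a three-edge path, then $H$ has a spanning subdivision of $\Theta_{3,3,3}$, and $N=8$. Otherwise they form a $4$-cycle. The longest of them has length at least three, since $N\ge11$. By $(\dagger)$ it has length three and its two neighbors have length two. Again $N\le10$, a contradiction.

Suppose that $H$ subdivides $W_4$ and two long chains meet. We apply $(\dagger)$ to \eqref{eq:wheel}. Consecutive spokes are not both long. If opposite spokes are long, they have length two and the rim is unsubdivided, so $N=7$. Thus at most one spoke is long. If $12$ and $23$ are long, the rim chains have lengths $2,2,1,1$. If $h1$ and $12$ are long, both have length two, and $14$ and $34$ are edges. In all cases the rim has at most two subdivision vertices, and a long spoke that meets a long rim chain has length two. The only other possible long spoke is $h4$, with $12$ and $23$ long. It also has length two, by the theta graph with branch vertices $2$ and $4$. Hence $N\le8$, a contradiction.

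Finally suppose that $H$ subdivides $K_5-e$. By Proposition~\ref{prop:known}(vi), no long chain joins two vertices of degree four. Deleting an edge between two such vertices leaves a spanning subdivision of $W_4$ with the same long chains. These are disjoint by the previous paragraph.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines the minimal obstructions in both containment orders.

\begin{corollary}
The minor-minimal graphs that are not strictly metrizable are the six members of $\cF$. A graph is strictly metrizable if and only if it contains no subdivision of these six graphs or of the three splittings of $K_{2,4}$.
\end{corollary}

\begin{proof}
The second statement follows from the remark before Lemma~\ref{lem:free}. For the first, the five subcubic members of $\cF$ have nine edges each, while $K_{2,4}$ has eight and its subcubic splittings have ten. So no member of $\cF$ is a minor of another.
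\end{proof}

The construction in Lemma~\ref{lem:outer} also shows that the non-metrizable theta graphs fail by an arbitrarily small margin. In the notation of \cite{CLapprox}, every system in them has $\Delta(\cP)=1$.

\begin{proposition}
Let $G$ have no $K_4$ minor. For every system $\cP$ in $G$ and every $\varepsilon>0$, there is a positive weighting with $w(P_{uv})\le(1+\varepsilon)d_w(u,v)$ for all $u,v$.
\end{proposition}

\begin{proof}
Use induction on the number of edges. We may assume that $\cP$ is neighborly and that $G$ is $2$-connected and not a cycle. A simple graph of minimum degree at least three has a $K_4$ minor, so two chains of $G$ have the same ends $s,p$. One of them, $F$, differs from $P_{sp}$. Then $\cP$ restricts to the graph $H$ obtained by removing the interior of $F$. Weight $H$ by induction, and put $L=d_w(s,p)$.

Give $F$ total weight $M>L$. Place its central vertices, in order, at coordinates in $(-L,L)$, and place the other vertices as in Lemma~\ref{lem:outer}. Distances in $H$ are unchanged. The comparisons in that lemma select the prescribed exits and detours for all pairs except those consisting of a central vertex and a vertex of $H$. So the bound holds for all other pairs. For an exceptional pair, both the prescribed weight and the distance are $M/2+O(1)$ as $M\to\infty$. Taking $M$ large completes the proof.
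\end{proof}

\end{document}
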